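\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\renewcommand{\thelemma}{\arabic{section}.\arabic{lemma}}
\renewcommand{\thethm}{\arabic{section}.\arabic{thm}}
\renewcommand{\thecor}{\arabic{section}.\arabic{cor}}
\newcommand{\f}{\mathfrak}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\nil}{\operatorname{nil}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}\ }

\title{Sharp symmetry bounds for parabolic equations\\ in any number of space variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
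\maketitle

\begin{abstract}
We bound the finite-dimensional symmetry algebras of scalar second-order parabolic equations in $n$ space variables. If the algebra has no abelian ideal expressing a linear superposition principle, its dimension is at most $\frac12(n+1)(n+2)+3$ for a quasilinear equation and at most $n^2+3n+3$ for an arbitrary one. Both bounds are attained. The only nonlinear equations attaining them are a conformally invariant $n$-Laplace flow ($n\ge2$) and the affine normal flow, respectively. For $n=1$ a superposition ideal forces linearity, and the known bounds five and seven follow. In higher dimensions the exception cannot be removed: we exhibit non-linearizable quasilinear equations whose maximal invariance algebras have dimension $2^{n-1}+n+2$.
\end{abstract}

\section*{Introduction}

When several differential equations compete as models of one process, symmetry is a natural ground for choosing among them. One therefore wants to know how large the symmetry algebra of a nonlinear equation can be, and which equations realize the maximum.

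For evolution equations in one space variable the answer is known. Basarab-Horwath, Lahno and Zhdanov \cite{BLZ} classified the equations $u_t=F(t,x,u,u_x)u_{xx}+G(t,x,u,u_x)$ and found that the invariance algebra of a nonlinear one has dimension at most five. Magadeev \cite{Mag} proved that the contact symmetry algebra of an analytic evolution equation of order $m\ge2$ has dimension at most $m+5$, unless the equation is linearizable (see also \cite{Sok} and the recent account \cite{BL}). For $m=2$ his bound seven is reached by $u_t=u_{xx}^{1/3}$.

In several space variables, group classification has been carried out for special classes, some of which are listed in Section III. Flows invariant under a prescribed group are described in \cite{OST}, and the local geometry of parabolic equations is developed in \cite{McM}. We know of no bound valid for the whole class
\begin{equation}\label{gen}
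u_t=F(t,x,u,p,P),\qquad x\in\R^n,\quad p=(u_i),\quad P=(u_{ij}),\quad F_P>0,
\end{equation}
or for its quasilinear subclass
\begin{equation}\label{ql}
u_t=a^{ij}(t,x,u,p)\,u_{ij}+b(t,x,u,p),\qquad a=(a^{ij})>0.
\end{equation}
For $n=1$, (\ref{ql}) is the class of \cite{BLZ}, up to reversal of time.

Our first aim is to extend the bounds five and seven to every $n$. The literal extension, a bound polynomial in $n$ for all non-linearizable equations with finite-dimensional algebra, turns out to be false. The reason is that an equation can be linear in some directions only. We show that this is the only obstruction. In its absence the dimension is at most
\[
d_n=\tfrac12(n+1)(n+2)+3
\]
for (\ref{ql}), and at most $n^2+3n+3$ for (\ref{gen}).

Our second aim is to find the nonlinear equations attaining these bounds. They are, respectively,
\begin{gather}
u_t=\mathcal N[u]:=|\nabla u|^{-n}\operatorname{div}\big(|\nabla u|^{n-2}\nabla u\big),\qquad n\ge2,\label{conf}\\
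u_t=(\det D^2u)^{1/(n+2)},\qquad D^2u>0.\label{aff}
\end{gather}
The conformal invariance of the $n$-Laplacian and the affine invariance of (\ref{aff}) are classical (for the latter see \cite{OST}). The new assertion is their extremality.

Section I fixes the setting and outlines the method. Section II collects the algebraic tools. Section III contains the theorems and their proofs, and Section IV summarizes the results and what remains open.

\section{Description of the method}

All functions and vector fields are real analytic on connected domains, which we shrink when convenient. ``Generic'' refers to an open dense set, and equivalence of equations is local. The contact field with generating function $W$ is
\[
X_W=-W_{p_i}\p_{x_i}+(W-p_iW_{p_i})\p_u+(W_{x_i}+p_iW_u)\p_{p_i},
\]
and $[X_W,X_{W'}]$ has generating function $X_W(W')-W_uW'$. For $W=\eta-\xi\cdot p$ we get the prolongation of the point field $\xi\cdot\p_x+\eta\p_u$.

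By Lemma \ref{det} below, every contact symmetry of (\ref{gen}) has the form
\begin{equation}\label{Q}
Q=\tau(t)\p_t+X_W,\qquad W=W(t,x,u,p),
\end{equation}
and for (\ref{ql}) it is a point symmetry. We treat two cases in parallel:
\begin{itemize}
\item the {\it point case}: equation (\ref{ql}), and $J$ is the space of $(x,u)$;
\item the {\it contact case}: equation (\ref{gen}), and $J$ is the space of $(x,u,p)$.
\end{itemize}
Equations are {\it equivalent} if they are related by $\bar t=T(t)$, $\dot T>0$, together with a $t$-dependent point, respectively contact, transformation of $J$.

\medskip\noindent{\bf Definition.} A {\it superposition ideal} of a symmetry algebra is an abelian ideal, consisting of fields with $\tau=0$, whose dimension exceeds the maximal dimension $r$ of its orbits in $\R\times J$.

\medskip
Straightening $r$ independent fields of such an ideal explains the name. In the point case the coordinates on $J$ split as $(x',y)$ with $y\in\R^r$. The ideal then consists of fields $h(t,x')\cdot\p_y$, and contains all constant $h$ and at least one other. In the contact case, by Darboux's theorem, it consists of fields $h(t,x_1,\dots,x_{r-1})\p_u$, and contains $h=1,x_1,\dots,x_{r-1}$ and at least one independent further $h$. In both cases one may add arbitrary linear combinations of these functions to a solution.

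The method of \cite{BLZ} runs through lists of abstract Lie algebras of low dimension, and such lists are not available for general $n$. We proceed as follows.
\begin{itemize}
\item[I] We restrict the symmetries to a slice $t=t_0$ and replace them by their leading terms at a generic point.
\item[II] Parabolicity bounds the linear terms. The Killing form and a maximal abelian ideal bound the terms of higher order.
\item[III] In the cases of equality we recover the algebra, and then the equation, from the leading terms.
\end{itemize}
Passing to leading terms is standard in symmetry gap problems. Its use at regular points of an intransitive algebra (Lemma \ref{der}) is an idea of Kruglikov and The \cite{Kr,KT}.

\section{Lie-algebraic structures involved in the estimates}

\subsection{Leading terms}

In the point case, a field has degree $i$ if its coefficients are homogeneous polynomials of degree $i+1$. In the contact case, $X_W$ has degree $i$ if $W$ has weight $i+2$, where $x,p$ have weight 1 and $u$ has weight 2. Degrees add under the bracket.

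Let $\f T$ be the span of the fields of negative degree. Its group acts simply transitively on $J$, and we use it to move any given point $z$ to the origin. In the contact case $\f T_{-2}=\R\p_u$, and the bracket is a symplectic form on $\f T_{-1}$. In both cases, no non-zero field of degree $\ge0$ commutes with $\f T_{-1}$.

Let $\f b$ be a finite-dimensional Lie algebra of point or contact fields on $J$. Write $X_i$ for the component of degree $i$ of $X$ at $z$. Put
\[
\f b^i=\f b^i_z=\{X\in\f b: X_l=0\ \hbox{for}\ l<i\},\qquad \f b_i=\{X_i:X\in\f b^i\},\qquad \gr\f b=\textstyle\bigoplus_i\f b_i .
\]
Then $\dim\gr\f b=\dim\f b$, the isotropy algebra is $\f b^0$, and the elements of $\f b^1$ are ad-nilpotent. We always take $z$ generic, so that the numbers $\dim\f b^i_z$ are locally constant for each of the finitely many algebras involved.

\begin{lemma}\label{der}
Every $X\in\f b^i_z$ extends to an analytic family $X(z')\in\f b^i_{z'}$. Its derivative $\p_vX$ at $z$ along $v\in\f T_{-1}$ lies in $\f b^{i-1}$, and $(\p_vX)_{i-1}=-[v,X_i]$. Hence $\f G=\f T+\gr\f b$ is a graded Lie algebra in which $\gr\f b$ is an ideal.
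\end{lemma}
\pf The spaces $\f b^i_{z'}$ form a vector bundle. If $\phi_s$ is the flow of $v$, then $\phi_s^*X(\phi_s(z))$ has no components of degree $<i$ at $z$. Neither has its derivative at $s=0$, which is $[v,X]+\p_vX$. Finally, $\f T_{-1}$ generates $\f T$. \qed

\subsection{The Levi decomposition}

The algebra $\f G$ has a graded Levi factor \cite{Mos}. Let $\f l$ be the sum of its simple ideals that are not contained in degree 0. Let $\f r$ be the sum of the other simple ideals and the radical of $\f G$. Then:
\begin{itemize}
\item $\f G=\f l\oplus\f r$ as a vector space, $\f r$ is an ideal, and $\f l\subset\gr\f b$;
\item $\f l$ is generated by $\f l_{<0}$ and $\f l_{>0}$, and $\dim\f l_i=\dim\f l_{-i}$;
\item there is $E\in\f l_0$ with $\ad E=i$ on $\f l_i$.
\end{itemize}
On every finite-dimensional $\f l$-module, $E$ is diagonalizable over $\R$ and has trace zero.

\begin{lemma}\label{wt}
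Let $w$ be an eigenvector of $E$, with eigenvalue $\lambda$, in a finite-dimensional $\f l$-module. If $\f l_{<0}w=0$ then $\lambda\le0$, and if $\f l_{>0}w=0$ then $\lambda\ge0$. In either case $\lambda=0$ implies $\f lw=0$.
\end{lemma}
\pf If $\f l_{<0}w=0$, all eigenvalues of $E$ on the submodule generated by $w$ are $\ge\lambda$, and their sum is zero. So $\lambda\le0$. If $\lambda=0$ they all vanish, whence $\f l_{>0}w=0$. The other case is symmetric. \qed

Let $\kappa$ be the Killing form of $\f b$, and $\nil\f b$ its nilradical. We recall from \cite{Bou} that $\ker\kappa$ lies in the radical, and that $\nil\f b$ is the set of ad-nilpotent elements of the radical. The nilradical is a characteristic ideal and acts trivially on the composition factors of the adjoint module.

\begin{lemma}\label{kil}
If $i\ge1$, $X\in\f b^i$ and $X_i\in\f r$, then $\kappa(X,\f b^{-i})=0$. If $X\in\f b^1$ and $\kappa(X,\f b)=0$, then $X\in\nil\f b$.
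\end{lemma}
\pf For $Y\in\f b^{-i}$, the number $\kappa(X,Y)$ is the trace of $\ad X_i\ad Y_{-i}$ on $\gr\f b$. The element $X_i$ is ad-nilpotent and lies in the radical of $\f G$. So it lies in $\nil\f G$, and the trace is zero. The second claim follows from the facts just recalled. \qed

\begin{lemma}\label{cen}
In the contact case, if $\f b$ has a non-zero central element $Y$, then $\f b^1\subset\nil\f b$.
\end{lemma}
\pf Since $z$ is generic, $Y_{-2}\ne0$. So $\f T_{-2}$ is central in $\f G$. Hence $\f l_{-2}=0$, and $E$ acts on $\f T_{-1}$ symplectically, in particular with trace zero. In $\f G/\f T_{-2}$ the space $\f T_{-1}$ is annihilated by $\f l_{-1}$, so the eigenvalues of $E$ on it are $\le0$. They must all vanish, and therefore $\f l=0$. Now apply Lemma \ref{kil}, using $\f b=\f b^{-1}+\R Y$ and $Y\in\ker\kappa$. \qed

\section{Classification results}

The following earlier classifications concern subclasses of (\ref{gen}).

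\begin{center}
\begin{tabular}{lll}
Dorodnitsyn et al. \cite{DKS} & $n=2,3$ & heat conduction with a source\\
Magadeev \cite{Mag}, Zhdanov and Lahno \cite{ZL} & $n=1$ & equations (\ref{gen})\\
Basarab-Horwath et al. \cite{BLZ} & $n=1$ & equations (\ref{ql})\\
Cherniha, King and Kovalenko \cite{CKK} & $n=1,2$ & gradient-dependent diffusivity\\
Cherniha, Serov and Prystavka \cite{CSP} & $n=2$ & reaction-diffusion-convection\\
Cherniha and King \cite{CK} & any $n$ & logarithmic nonlinearity
\end{tabular}
\end{center}

\subsection{The determining equations}

For a function $W(t,x,u,p)$ put
\[
S_{ij}=W_{x_ix_j}+p_iW_{ux_j}+p_jW_{ux_i}+p_ip_jW_{uu},\qquad M^k{}_i=-W_{x_ip_k}-p_iW_{up_k}.
\]
We let $Q$ act on the arguments $t,x,u,p$ only, and write $\dot p_i=Q(p_i)$.

\begin{lemma}\label{det}
The contact symmetries of (\ref{gen}) are the fields (\ref{Q}) with
\begin{equation}\label{D}
W_t+(W_u-\dot\tau)F=QF+\tr F_P\big(S+W_uP-M^TP-PM+PW_{pp}P\big).
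\end{equation}
For (\ref{ql}) this means that $W=\eta(t,x,u)-\xi(t,x,u)\cdot p$ and
\begin{gather}
Qa=Ma+aM^T-\dot\tau a,\label{Da}\\
W_t+(W_u-\dot\tau)b=Qb+\tr(aS).\label{Db}
\end{gather}
\end{lemma}
\pf Let $\Phi(t,x,u,u_t,p)$ generate a contact symmetry, and let $R$ be its restriction to $u_t=F$. Denote the linearization operators by $\ell_F,\ell_R$. Linearizing the invariance condition $D_tR=\ell_FR$ shows that $[\ell_F,\ell_R]$ has order at most two. The principal symbols of the two operators are $\sigma=F_{P_{ij}}\zeta_i\zeta_j$ and $\Phi_{u_t}\sigma$. Their Poisson bracket $2\sigma F_{P_{ij}}\zeta_iD_j\Phi_{u_t}$ therefore vanishes. So $\Phi_{u_t}$ depends on $t$ only, and $\Phi=W-\tau u_t$.

Expanding $D_tR=\ell_FR$ now gives (\ref{D}). For (\ref{ql}), the terms of degree two in $P$ give $\tr(aPW_{pp}P)=0$, that is, $W_{pp}=0$. The terms of degree one and zero give (\ref{Da}) and (\ref{Db}). \qed

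\begin{lemma}\label{inj}
A symmetry with $\tau(t_0)=0$ and $W|_{t=t_0}=0$ is zero.
\end{lemma}
\pf Let $\tau_l,W_l$ be the first Taylor coefficients in $t-t_0$ that are not both zero. The terms of order $l-1$ in (\ref{D}) give $W_l=\tau_lF$. This is impossible, since $F$ depends on $P$. \qed

We now fix notation for the two main proofs. Let $\f g$ be a finite-dimensional symmetry algebra with no superposition ideal, and let $\f k$ be its ideal $\{\tau=0\}$. By Lie's classification of algebras of vector fields on the line, $\f g/\f k$ is zero, one-dimensional, non-abelian two-dimensional, or $sl(2,\R)$. Take a generic $t_0$ and put
\[
\f m=\{Q\in\f g:\tau(t_0)=\dot\tau(t_0)=0\}.
\]
Then $\dim\f g/\f m\le2$ and $\dim\f m/\f k\le1$, so $[\f m,\f m]\subset\f k$. Moreover $\f m\ne\f k$ only if $\f g/\f k\cong sl(2,\R)$.

By Lemma \ref{inj} we may regard $\f m$ as an algebra of fields on the slice $t=t_0$. We apply Section II to $\f b=\f m$ at a generic point $z$, and write $\f h=\f m_0$.

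For $H\in\f m^0$, let $\f g(\lambda)$ be the generalized eigenspaces of $\ad H$. This operator is nilpotent on $\f g/\f k$. So $\f g(\lambda)\subset\f k$ for $\lambda\neq0$, and the non-zero eigenvalues, with multiplicities, are those of $\ad H_0$ on $\gr\f m$. If the only non-zero eigenvalue is $-1$, then $\f g(-1)$ is an abelian ideal.

Let $\f a$ be maximal among the abelian ideals of $\f g$ contained in $\f k$. Put $\f n=\nil\f k$, and let $\f c$ be the centralizer of $\f a$ in $\f n$. Note that $\f a=0$ only if $\f k$ is semisimple or zero.

\begin{lemma}\label{ab}
We have $\f a^0=0$. The centre of $\f c$ is $\f a$, and $[\f c,\f c]\subset\f a$.
\end{lemma}
\pf The first claim says that $\f a$ is not a superposition ideal. The rest is a standard argument. By maximality, every abelian ideal of $\f g$ inside $\f c$ lies in $\f a$. This applies to the centre of $\f c$. If $\f c$ had nilpotency class $s\ge3$, the $(s-1)$-th term of its lower central series would be abelian, hence central, which is absurd. So $[\f c,\f c]$ is central. \qed

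\subsection{Quasilinear equations}

\begin{thm}\label{A}
Let $\f g$ be a finite-dimensional symmetry algebra of (\ref{ql}) with no superposition ideal. Then $\dim\f g\le d_n$. If equality holds, then either the equation is equivalent to a linear one, or $n\ge2$ and it is equivalent to (\ref{conf}).
\end{thm}

\pf Assume that $\dim\f g\ge d_n$. Put $V=\f T=\R^{n+1}$, so that $\f h\subset gl(V)$. Put also
\[
V'=\f r_{-1},\qquad j=\dim V',\qquad k=\dim\f l_1=n+1-j,\qquad\varepsilon=\dim\f r_1 .
\]

\step{Step 1. Terms of higher order.}
Let $X\in\f n^1$. Then $[X,\f a]\subset\f a^0=0$, so $X\in\f c$. Next $[X,\f c]\subset\f a^0=0$, so $X\in\f a$ and $X=0$. Thus $\f n^1=0$.

By Lemma \ref{kil}, the space $\f u=\{X\in\f m^1:X_1\in\f r\}$ lies in $\nil\f m$. Hence $\f u\cap\f k\subset\f n^1=0$ and $\dim\f u\le1$. If $\f m_i\ne0$ for some $i\ge2$, then $\f m_i=\f r_i$ and $\f r_{i-1}\ne0$, which would give $\dim\f u\ge2$. So $\f m^2=0$ and $\varepsilon\le1$. From $[\f m,\f m]\subset\f k$ and $\f u\cap\f k=0$ we also get
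\begin{equation}\label{com}
[\f l_1,\f r_0]=0,\qquad[\f h,\f r_1]=0 .
\end{equation}
Our assumption implies
\begin{equation}\label{star}
\dim\f h+k+\varepsilon\ge\textstyle\binom{n+1}2+1 .
\end{equation}
If equality holds in (\ref{star}), then $\dim\f g=d_n$ and $\f g$ is transitive near $(t_0,z)$.

\step{Step 2. Linear terms.}
At $(t_0,z)$, equations (\ref{Da}) and (\ref{Db}) give
\begin{gather}
\dot p\cdot\p_pa=Ma+aM^T\quad\hbox{for elements of }\f h,\label{lin}\\
\tr(aS)\ \hbox{is affine in }p\quad\hbox{for elements of }\f m_1.\label{quad}
\end{gather}
Let $\Pi_p\subset V$ be the hyperplane $u=p\cdot x$, and $\f h_p$ its stabilizer in $\f h$. An element of $\f h_p$ has $\dot p=0$ at $p$ and acts on $\Pi_p$ by $M$. By (\ref{lin}) this action is skew for the Euclidean metric $a(p)^{-1}$. In particular, $\f h$ does not contain the identity.

We claim that $\f h_p$ acts faithfully on $\Pi_p$. Suppose not, and normalize $p=0$. Then $\f h$ contains a non-zero field $u(\mu\p_u+c\cdot\p_x)$. If $\mu=0$, the terms of (\ref{lin}) linear in $p$ give $c\,(a(0)p)^T+(a(0)p)\,c^T=0$, so $c=0$. Hence $\mu\ne0$, and after a linear change of variables $u\p_u\in\f h$.

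Now (\ref{lin}) shows that $a$ is independent of $p$. It follows that $\f h$ lies in the span of $so(a)$, $x_i\p_u$ and $u\p_u$. Since $so(a)$ has zero first prolongation, $\f m_1$ consists of fields $\eta\p_u$, and $\eta_{uu}=0$ by (\ref{quad}). So for a lift $H\in\f m^0$ of $u\p_u$, the only non-zero eigenvalue of $\ad H$ is $-1$, and $\f g(-1)$ is an abelian ideal.

As a field on $\R\times J$, $H$ vanishes at $(t_0,z)$, and its linear part has eigenvalues $1,0,\dots,0$. The eigenvalues of this linear part on polynomial bivector fields are $\ge-1$. For $Y,Y'\in\f g(-1)$, the lowest Taylor term of $Y\wedge Y'$ would have eigenvalue $-2$. Hence $Y\wedge Y'=0$, and the orbits of $\f g(-1)$ have dimension at most one. By hypothesis, $\dim\f g(-1)\le1$.

By Lemma \ref{der}, $\f h$ then contains no non-zero $\ell(x)\p_u$, and consequently $\f m_1=0$. Thus $\f h\subset so(a)\oplus\R u\p_u$ and $k=\varepsilon=0$, contradicting (\ref{star}). This proves the claim.

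\step{Step 3. Counting dimensions.}
We have $\dim\f h\le n+\dim\f h_p$. Also $j\ge1$, for otherwise $E$ would be the identity. For generic $p$, the algebra $\f h_p\subset so(\Pi_p)$ preserves the $(j-1)$-dimensional space $V'\cap\Pi_p$. Therefore
\[
\textstyle\dim\f h+k\le n+\binom{j-1}2+\binom k2+k=\binom{n+1}2-k(j-2).
\]
By (\ref{star}), only three cases remain:
\[
\hbox{(a) } k=0,\ \varepsilon=1;\qquad\hbox{(b) } k\ge1,\ j=2,\ \varepsilon=1;\qquad\hbox{(c) } k=n,\ j=1.
\]

Suppose that $\varepsilon=1$. Let $K$ span $\f u$, and put $q=K_1$. By (\ref{com}) and Lemma \ref{wt}, $q$ commutes with $\f h$ and with $\f l$. Define a commutative product on $V$ by $vw=[v,[w,q]]$. Multiplication by $v$ is given by $[v,q]\in\f h$, so it is a derivation:
\[
v(ww')=(vw)w'+w(vw').
\]
Summing cyclically shows that $v(ww')+w(w'v)+w'(vw)=0$, and then $v(ww')=0$. With $Z=\{v:[v,q]=0\}$ we obtain
\begin{equation}\label{Z}
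0\ne VV\subset Z\cap V',\qquad\f l_{-1}\subset Z\ne V .
\end{equation}
In particular $\varepsilon=0$ in case (c), since otherwise $V'=VV\subset Z$ and $Z=V$.

\step{Step 4. In cases (b) and (c), $E$ commutes with $V'$.}
In case (b), $Z\cap V'$ is a line by (\ref{Z}). Choose an eigenvector $v\in V'\setminus Z$ of $\ad E$, with eigenvalue $\lambda$. The element $[v,q]\in\f r_0$ has the same eigenvalue. Lemma \ref{wt} applied to $v$ gives $\lambda\le0$. Applied to $[v,q]$, using (\ref{com}), it gives $\lambda\ge0$. So $\lambda=0$. The vectors $v$ and $vv$ span $V'$, and both have eigenvalue zero.

In case (c), choose coordinates with $V'=\R\p_u$ and $E=x\cdot\p_x+\lambda u\p_u$. Then $\lambda\ge0$ by Lemma \ref{wt}. Suppose that $\lambda>0$. By (\ref{com}), $R=\R\p_u\oplus R_0$ with $R_0=[\f l_1,\p_u]$ is an $\f l$-module. The trace of $E$ on it is $-\lambda+(1-\lambda)\dim R_0=0$, so $\lambda<1$. Hence $R_0$ consists of fields $\ell(x)\p_u$.

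Write $\f l=\f l'\oplus\f l''$, where $\f l''$ is the kernel of the action on $R$, and split $x=(x',x'')$ accordingly. Since $\f l'_{-1}$ acts faithfully on $R$ and $\f l''_{-1}$ acts trivially, the forms $\ell$ are exactly the linear forms in $x'$. The grading element of $\f l''$ is $x''\cdot\p_{x''}$. So for any fixed $p=(p',p'')$, the algebra $\f h$ contains
\[
x'\cdot\p_{x'}+\lambda x''\cdot\p_{x''}+\lambda u\p_u+(1-\lambda)(p'\cdot x')\p_u .
\]
This field preserves $\Pi_p$ and has the eigenvalue 1 on it, contradicting skewness. Hence $\lambda=0$.

\step{Step 5. Case (b) does not occur.}
In cases (b) and (c), Lemma \ref{wt} now gives $[\f l,V']=0$. On the module $V'\oplus\f r_0$ the eigenvalues of $E$ are $\ge0$ by (\ref{com}), so they vanish. Thus $E$ is central in $\f h$, and $\f h$ preserves $\f l_{-1}$. So $\f h_p$ preserves both $\f l_{-1}\cap\Pi_p$ and $V'\cap\Pi_p$. As $j\le2$, this gives
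\begin{equation}\label{hk}
\dim\f h\le n+\textstyle\binom{k-1}2 .
\end{equation}
Choose coordinates in which $\f l_{-1}$ is spanned by $\p_{x_1},\dots,\p_{x_k}$ and $V'$ by the other coordinate fields. Then $\f l_1$ consists of fields $\xi^m(x_1,\dots,x_k)\p_{x_m}$ with $m\le k$. By (\ref{lin}) applied to $E$, the entries $a^{il}$ with $i,l\le k$ are homogeneous of degree $-2$ in $p_1,\dots,p_k$. The expression in (\ref{quad}) thus has degree $-1$ and is affine, so
\begin{equation}\label{zero}
a^{il}\xi^m_{x_ix_l}p_m=0\quad\hbox{for all fields in }\f l_1 .
\end{equation}
For $k=1$ this says $a^{11}=0$, so $k\ge2$. In case (b), however, (\ref{star}) requires $\dim\f h\ge n+\binom k2$, which contradicts (\ref{hk}).

\step{Step 6. The symbol in case (c).}
Here $n=k\ge2$, and (\ref{hk}) forces equality in (\ref{star}), with $\f h_p\cong so(n-1)$. The elements of $\f r_0$ take values in $V'$ and commute with $E$, so they are multiples of $u\p_u$. Since $E+u\p_u$ is the identity, $\f r_0=0$. So $\f h=\f l_0\subset gl(n)$ has dimension $\binom n2+1$. It acts completely reducibly, being the centralizer of a semisimple element of $\f l$.

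We claim that $\f l_0=co(g)$ for a non-degenerate quadratic form $g$. For $n=2$ this is clear, since $\f l_0$ is spanned by the identity and a traceless semisimple matrix.

Let $n\ge3$. By (\ref{lin}), $\rho=(\det a)^{-1/n}$ is a relative invariant of $\f l_0$, homogeneous of degree two in $p$. Its third derivative at $p$ is therefore an $so(n-1)$-invariant cubic form on $\R^n/\R p$, and so it vanishes. Thus $\rho$ is a quadratic form. Its kernel is $\f h_p$-invariant and does not contain $p$, so it is zero or a hyperplane. In the second case an $\f l_0$-invariant complementary line would equal $\R p$ for every generic $p$, which is absurd. The claim follows by comparing dimensions.

Consequently $\f l_1$ consists of all the fields $2g(c,x)x-g(x,x)c$. Equation (\ref{zero}) becomes $2gap=\tr(ga)\,p$. Since $a>0$, the operator $ga$ is diagonalizable over $\R$, and the signs of its eigenvalues give the signature of $g$. It commutes with $\f h_p$, so it has a single eigenvalue $\nu$ on the invariant complement of $p$. Its eigenvalue on $p$ is then $(n-1)\nu$. Hence $g$ is definite, and we may take it to be Euclidean. Invariance under $co(n)$ gives
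\[
a={\rm const}\cdot|p|^{-2}\big(I+(n-2)|p|^{-2}pp^T\big),
\]
which is a multiple of the symbol of $\mathcal N$.

\step{Step 7. The equation in case (c).}
Lift $E$ to $H\in\f m^0$. The eigenvalues of $\ad H$ are $0$ and $\pm1$, and $\f g(1)=\f m^1$. The ideal
\[
\f s=\f g(-1)\oplus[\f g(-1),\f g(1)]\oplus\f g(1)
\]
contains $\f m^0$, and passing to leading terms identifies it with $\f l=so(n+1,1)$. So $\f g=\f s\oplus\f z$ as Lie algebras, with $\dim\f z=3$.

The isotropy algebra of $\f g$ at $(t_0,z)$ normalizes $\f m^0$, which is parabolic in $\f s$ and hence self-normalizing. The isotropy algebra is therefore $\f m^0\oplus\R Q_0$, with $Q_0\in\f z\setminus\f m$. So there are coordinates in which $\f s$ is the conformal algebra of the variables $x$ and $\f z$ acts on $(t,u)$ only.

The operator $\mathcal N$ is conformally invariant, and $\f s$ is transitive on the pairs $(x,p)$ with $p\ne0$. By Step 6 the equation reads $u_t=\nu(t,u)\mathcal N[u]+b(t,u)$. A substitution $U(t,u)$ multiplies $\nu$ by $U_u^2$, so we may take $\nu=1$.

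For $Q\in\f z$, equation (\ref{Da}) gives $\eta_u=\dot\tau/2$. Differentiating (\ref{Db}) twice in $u$ gives $Qb_{uu}=-\frac32\dot\tau b_{uu}$. Taking $Q=Q_0$ shows that $b_{uu}=0$ at our point, and then everywhere by transitivity. A substitution $\sigma(t)u+\gamma(t)$ and a change of time remove $b$. We arrive at (\ref{conf}).

\step{Step 8. The equation in case (a).}
Again equality holds in (\ref{star}), and $\f h_p=so(\Pi_p)$. So every $\f h$-invariant subspace other than $0$ and $V$ is a line. In particular $Z=VV$ is a line, and the elements $[v,q]\in\f h$ run through all linear maps $V/Z\to Z$.

Since $K\in\nil\f m$, the space $[\f m,K]\ne0$ lies in $\f n$. So $\f a\ne0$. Also $[K,\f a]\subset\f a^0=0$, so $\f a_{-1}=Z$ and $\dim\f a=1$. It follows that $[\f m,K]\subset\f c^0$, so $\f c\ne\f a$.

If $\f c_{-1}=Z$, then $\f c=\f a+\f c^0$ and $[\f c,\f c]\subset\f a^0=0$, contradicting Lemma \ref{ab}. Hence $\f c_{-1}=V$. The centralizer of $\f a$ in $\f g$ contains $\f c$ and $[\f g,\g]$, and $\f g/\f k\cong sl(2,\R)$. So this centralizer is transitive.

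Choose coordinates with $\f a=\R\p_u$. Then $a,b$ are independent of $u$, and all elements of $\f g$ have $\xi_u=0$ and constant $\eta_u$. Since $x_i\p_u\in\f h$, equation (\ref{Da}) gives $a_p=0$, and (\ref{Db}) shows that $b_p$ is affine in $p$. This holds at our point, and everywhere by transitivity. So
\[
b=B^{ij}(t,x)p_ip_j+b^i(t,x)p_i+b^0(t,x).
\]
Each $M\in so(a)$ is induced by an element of $\f h$, for which (\ref{Db}) gives $MB+BM^T=\eta_uB$. The eigenvalues of $M$ on symmetric tensors are imaginary, so $MB+BM^T=0$. Hence $B=\beta(t,x)a$.

For $Q$ in the centralizer of $\f a$, (\ref{Db}) gives $QB=MB+BM^T-\dot\tau B$. Comparing with (\ref{Da}), we get $Q\beta=0$. So $\beta$ is constant. The equation is linear in $u$ if $\beta=0$, and linear in $e^{\beta u}$ otherwise. \qed

\subsection{Fully nonlinear equations}

\begin{thm}\label{B}
Let $\f g$ be a finite-dimensional algebra of contact symmetries of (\ref{gen}) with no superposition ideal. Then $\dim\f g\le n^2+3n+3$. If equality holds, the equation is contact equivalent to (\ref{aff}).
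\end{thm}

\pf \step{Step 1. Linear terms.}
Put $f(P)=F(t_0,z,P)$. Subtracting a quadratic form from $u$, we may assume that $f$ is defined at $P=0$. Put $a=f_P(0)$. An element of $\f h$ has generating function
\[
W=\mu u+\tfrac12x^TSx-p^TMx+\tfrac12p^TBp,
\]
and (\ref{D}) gives, for some constant $c$,
\begin{equation}\label{fr}
c+\mu f=\tr f_P\,(S+\mu P-M^TP-PM+PBP).
\end{equation}
As $f$ is not constant, $\f h$ does not contain the field $\Delta=X_{2u-x\cdot p}$. This is the unique field of degree 0 that acts on $\f T_{-1}$ as $-1$.

If $S=0$, the linear terms of (\ref{fr}) give $M\in so(a)$. If also $M=0$ and $\mu=0$, the quadratic terms give $B=0$. Therefore $\dim\f h\le\binom{n+1}2+\binom n2+1=n^2+1$. We claim that
\begin{equation}\label{n2}
\f m^2=0\quad\Longrightarrow\quad\dim\f h\le n^2 .
\end{equation}

Suppose that $\f m^2=0$ and $\dim\f h=n^2+1$. Then $\f h$ contains some $W=u+\frac12p^TBp$. The contact map $(x,u,p)\mapsto(x+Bp,\,u+\frac12p^TBp,\,p)$ turns it into $W=u$. Now (\ref{fr}) shows that $f$ is affine. Hence $\f h$ consists of all $W$ with $B=0$ and $M\in so(a)$.

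The operator $\ad X_u$ multiplies a term of degree $d$ in $(u,p)$ by $d-1$, so $\f m_1$ splits according to $d$. For $W$ in $\f m_1$, the functions $W_{x_i}$ and $W_{p_i}+x_iW_u$ belong to $\f h$. This excludes $d=3$. For $d=2$ it leaves only $W=u\,(c\cdot p)$. This yields matrices $M$ of rank one unless $c=0$, and a skew matrix cannot have rank one.

So for a lift $H$ of $X_u$, the space $\f g(-1)$ is an abelian ideal. Its dimension exceeds $n+1$, because by Lemma \ref{der} $\gr\f m$ contains all polynomials in $x$ of degree $\le2$. But an abelian algebra $\f b$ of contact fields has orbits of dimension at most $n+1$, since $\f b_{-1}$ is isotropic. Thus $\f g(-1)$ is a superposition ideal. This contradiction proves (\ref{n2}).

\step{Step 2. The bound when $\f a\ne0$.}
Choose $Y_0\in\f a\setminus\f a^{-1}$, and let $\f z$ be the centralizer of $\f a$ in $\f m$. We show that $\f z^1=0$.

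By Lemma \ref{cen}, $\f z^1\subset\nil\f z$, and $\f k\cap\nil\f z\subset\f c$. We have $\f c=\f a+\f c^{-1}$. So any $X\in\f c^1$ satisfies $[X,\f c]\subset\f a^0=0$, whence $X\in\f a$ and $X=0$. Thus $\f z^1\cap\f k=0$.

Suppose that $\f z^1\ne0$. Then $\f z^1_{z'}$ is spanned by an element $K=K(z')$, which we normalize to have a fixed class in $\f m/\f k$. Its derivatives $\p_vK$, for $v\in\f T_{-1}$, lie in $\f c^0$. So $[v,K_1]\in\f c_0$ by Lemma \ref{der}. As $[\f c,[\f c,\f c]]=0$, we get
\[
[w',[w,[v,K_1]]]=0\qquad(w,w'\in\f c_{-1},\ v\in\f T_{-1}).
\]
This expression is symmetric in $v,w,w'$, because $\f T_{-2}$ commutes with $\gr\f z$. Since $v$ is arbitrary, $[w',[w,K_1]]=0$.

Hence for $Y,Y'\in\f c^{-1}$ we have $[Y',[Y,K]]\in\f a^0=0$. So $[Y,K]$ is central in $\f c$, and lies in $\f a^0=0$. Thus every $K(z')$ centralizes $\f c$. So does $\p_vK\in\f c^0$, which therefore vanishes. The family $K(z')$ is then constant along the contact distribution, and so it is constant. This gives a non-zero field vanishing on an open set, a contradiction.

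Now $[\f m^1,\f a^{-1}]\subset\f a^0=0$. So the map $\f m^1\to\f a^{-1}$, $X\mapsto[X,Y_0]$, has kernel $\f z^1=0$. It sends $\f m^2$ into $\f a^0=0$. Hence $\f m^2=0$ and $\dim\f m^1\le\dim\f a-1\le n$. By (\ref{n2}),
\[
\dim\f g\le2+(2n+1)+n^2+n=n^2+3n+3 .
\]

\step{Step 3. Equality when $\f a\ne0$.}
In this case $\dim\f a=n+1$, and $\f m^1$ induces every linear map $\f a/\f a^{-1}\to\f a^{-1}$. In suitable contact coordinates on the slice, $\f a$ consists of the affine functions of $x$. So the hyperplanes $\f a^{-1}_z$ fill an open set as $z$ varies, and the above maps span $sl(\f a)$.

Since $[\f m,\f m]\subset\f k$, the image of $\f k$ in $gl(\f a)$ contains $sl(\f a)$. Comparing dimensions gives $\f m=\f k=\f s\ltimes\f a$ with $\f s\cong sl(n+1,\R)$. The centralizer of $\f s$ is a complement to $\f k$, with a basis satisfying $[Q_1,Q_2]=Q_1$. By Schur's lemma it acts on $\f a$ by scalars, so $Q_1$ commutes with $\f k$.

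Straighten $Q_1$ to $\p_t$. Then $F$ and $\f k$ are independent of $t$, and after a shift of time $Q_2=t\p_t+X_h$. Here $h\neq0$, since $t\p_t$ is not a symmetry.

The contact fields commuting with $\f a$ are those generated by functions of $x$. Hence $h=\lambda u+\phi(x)$. Likewise, modulo functions of $x$, the algebra $\f s$ is spanned by
\begin{equation}\label{sl}
p_i,\qquad x_ip_l-\tfrac{\delta_{il}}{n+1}u,\qquad x_i(x\cdot p-u).
\end{equation}
If $\lambda=0$, commutation with $\f s$ makes $\phi$ constant. It is then zero, because $\f a$ has no $\f s$-invariant vectors. So $\lambda\ne0$, and shifting $u$ we get $h=\lambda u$. Commutation with $u\p_u$ now shows that $\f s$ is spanned exactly by (\ref{sl}).

Invariance under $\p_t$, $\f a$ and the translations gives $F=f(P)$. By (\ref{fr}), with $c=0$, the function $f$ is $SL(n)$-invariant and homogeneous of degree $-n/(n+2)$. So $f={\rm const}\cdot|\det P|^{-1/(n+2)}$, and $f_P>0$ forces $P$ to be definite. Changing the sign of $u$ if necessary and rescaling $t$, we reach $u_t=-(\det D^2u)^{-1/(n+2)}$ with $D^2u>0$. The Legendre transformation takes this to (\ref{aff}).

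\step{Step 4. The inequality is strict when $\f a=0$.}
We may assume that $\f k\ne0$. Then $\f k$ is semisimple, and its centralizer is a complement to it in $\f g$.

Suppose first that $\dim\f g/\f k\ge2$. The centralizer contains an element $Y\ne0$ with $\tau(t_0)=0$, which we take in $\f m$ if $\f m\ne\f k$. It is non-zero on the slice by Lemma \ref{inj}. Lemma \ref{cen}, applied to $\f k\oplus\R Y\supset\f m$, gives $\f m^1=0$. By (\ref{n2}), $\dim\f g\le n^2+2n+3$.

Suppose now that $\dim\f g/\f k\le1$, so that $\f m=\f k$. If $\f l_{-2}\ne0$, then $\f r_{-2}=0$. Hence $\f r_{-1}=0$ and $E=\Delta$, which is impossible. So $\f l_{\pm2}=0$. It follows that $\f l_{-1}$ is isotropic and $\dim\f l_1\le n$.

The form $\kappa$ is non-degenerate. So Lemma \ref{kil} gives $\f k^2=0$, and shows that $\f u=\{X\in\f k^1:X_1\in\f r\}$ lies in the line $(\f k^{-1})^\perp$. Therefore
\[
\dim\f g\le1+(2n+1)+n^2+n+\dim\f u\le n^2+3n+3 .
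\]
Equality would require that $\f k$ be transitive on the slice and that $\f u=\R N\ne0$ with $N^\perp=\f k^{-1}$. By transitivity,
\[
\f k^0=\{Y\in\f k^{-1}:[Y,\f k^{-1}]\subset\f k^{-1}\}=\{Y\in N^\perp:[Y,N]\in\R N\}.
\]
The element $N\in\f k^1$ is ad-nilpotent. By the Jacobson--Morozov theorem it belongs to an $sl_2$-triple $(N,H,N')$ with $[H,N]=2N$, and then $H\in\f k^0$.

We have $(\ad N)^2\f k^{-1}\subset[N,\f k^0]\subset\R N$. So $(\ad N)^2$ vanishes on the orthogonal complement of the triple, which lies in $\f k^{-1}$. This complement is thus a sum of modules of dimension one and two. Their highest vectors lie in $\f k^0$. Hence $H$ acts on $\f k^{-1}/\f k^0$ as $-1$, and $H_0=\Delta$. This contradicts Step 1. \qed

\begin{cor}[{\cite{BLZ,Mag}}]
Let $n=1$. A finite-dimensional symmetry algebra of a non-linearizable equation has dimension at most five in the point case, and at most seven in the contact case.
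\end{cor}
\pf It suffices to show that a superposition ideal makes the equation linear. Use the normal forms of Section I. By Lemma \ref{inj}, the additional function $h$ cannot be a combination of the straightened ones with coefficients depending on $t$ only.

In the point case this gives $r=1$ and $h_x\ne0$. Then (\ref{Da}) and (\ref{Db}) show that $a_u=b_u=a_p=b_{pp}=0$. In the contact case it gives $r=2$ and $h_{xx}\ne0$. Then (\ref{D}) shows that $F_u=F_p=0$ and $h_t=F_Ph_{xx}$. \qed

\subsection{Sharpness of the bounds}

\begin{thm}\label{C}
The following equations have the stated maximal contact symmetry algebras on every subdomain.
\begin{enumerate}
\item Equation (\ref{conf}) with $n\ge3$ has the algebra $so(n+1,1)\oplus\langle\p_t,\p_u,2t\p_t+u\p_u\rangle$, of dimension $d_n$. For $n=2$ the first summand is replaced by the infinite-dimensional conformal algebra of the plane.
\item The mean curvature flow $u_t=\big(\delta_{il}-u_iu_l/(1+|\nabla u|^2)\big)u_{il}$ has an algebra of dimension $d_n-1$. It is spanned by the Euclidean motions of $\R^{n+1}$, $\p_t$ and $D=2t\p_t+x\cdot\p_x+u\p_u$.
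\item Equation (\ref{aff}) has an algebra of dimension $n^2+3n+3$. It is spanned by the volume-preserving affine fields of $\R^{n+1}$, $\p_t$ and a dilation.
\item For $n\ge2$, the equation
\[
u_t=\sum_{l=1}^n\exp(l\,u_n^2)\,u_{ll}
\]
has an algebra of dimension $2^{n-1}+n+2$. It is spanned by $\p_t$, $\p_{x_i}$, $D$ and the fields $h\p_u$, where $h(x_1,\dots,x_{n-1})$ is affine in each variable separately.
\end{enumerate}
The first three algebras have no superposition ideal. The fourth equation is not linearizable.
\end{thm}

\pf For point fields we have
\[
\dot p_l=\eta_{x_l}+\eta_up_l-\xi^i_{x_l}p_i-(\xi_u\cdot p)p_l,\qquad M^i{}_l=\xi^i_{x_l}+p_l\xi^i_u .
\]
Equation (\ref{Da}) implies $Q\log\det a=2\tr M-n\dot\tau$.

1. Here $\det a=(n-1)|p|^{-2n}$. The terms of degrees $-1$, $1$ and $0$ in $p$ show in turn that $\eta_x=0$, that $\xi_u=0$, and that $\xi$ is conformal with $\eta_u=\dot\tau/2$. By the conformal invariance of $\mathcal N$, equation (\ref{D}) then reduces to $W_t=0$.

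2. Here $\det a=(1+|p|^2)^{-1}$. Let $L$ be the Jacobian matrix of $(\xi,\eta)$, and $\nu$ the unit normal to $\Pi_p$. The trace identity becomes $\langle L\nu,\nu\rangle=\tr L-n\dot\tau/2$. So the symmetric part of $L$ is $\frac12\dot\tau I$, and $(\xi,\eta)$ is a homothety for each $t$. Again (\ref{D}) reduces to $W_t=0$.

3. Since $F$ is not rational in $P$, equation (\ref{D}) splits into
\[
W_t=0,\qquad W_{pp}=0,\qquad S=0,\qquad 2(W_u+\tr M)=(n+2)\dot\tau .
\]
So $X_W$ is a point field. It is projective because $S=0$. Its divergence $W_u+\tr M$ is constant, so it is affine.

4. The off-diagonal entries of (\ref{Da}) give $M^i{}_l=0$ for $i\ne l$, so $\xi^i=\xi^i(t,x_i)$. The diagonal entries give $2l\,p_n\dot p_n=2\xi^l_{x_l}-\dot\tau$, and both sides must vanish. Hence
\[
\xi=\tfrac12\dot\tau x+\gamma(t),\qquad\eta=\tfrac12\dot\tau u+h(t,x_1,\dots,x_{n-1}).
\]
Now (\ref{Db}) reads $W_t=\sum_l\exp(lp_n^2)h_{x_lx_l}$. So $W_t=0$ and all $h_{x_lx_l}=0$.

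In the first three algebras, abelian ideals with $\tau=0$ consist of translations, which act freely. A linear equation has an infinite-dimensional local symmetry algebra, so the fourth equation is not linearizable. \qed

\section{Some conclusions}

Consider the equations whose maximal invariance algebra is finite-dimensional on every subdomain and has no superposition ideal. For these equations, Theorems \ref{A}--\ref{C} give the exact maximal dimensions shown in Table 1.

\begin{center}
{\bf Table 1.}\ {\it Maximal dimensions of invariance algebras}\\[2mm]
\begin{tabular}{|c|c|c|l|}\hline
Class & $n$ & Dimension & Attained by\\ \hline
(\ref{ql}) & $1$ & $5$ & mean curvature flow, among others\\
(\ref{ql}) & $2$ & $8$ & mean curvature flow\\
(\ref{ql}) & $\ge3$ & $\frac12(n+1)(n+2)+3$ & equation (\ref{conf}) only\\
(\ref{gen}) & $\ge1$ & $n^2+3n+3$ & equation (\ref{aff}) only\\ \hline
\end{tabular}
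\end{center}

\begin{enumerate}
\item The bound five of \cite{BLZ} is the value of $d_n-1$ at $n=1$. From $n=3$ on, exactly one nonlinear quasilinear equation, up to equivalence, does better than $d_n-1$ without a superposition ideal. Its algebra has the same dimension as the Schr\"odinger algebra of the heat equation.

\item The condition on superposition ideals cannot be replaced by non-linearizability. The fourth equation of Theorem \ref{C} exceeds $d_n$ for $n\ge6$ and exceeds $n^2+3n+3$ for $n\ge8$. No bound polynomial in $n$ holds without the condition. We do not know whether it is needed for the maximal algebras of (\ref{ql}) when $2\le n\le5$.

\item We have not classified the infinite-dimensional symmetry algebras. For $n=1$ they occur only for linearizable equations \cite{Mag}. For $n=2$, equation (\ref{conf}) shows that they need not contain a superposition ideal. Another equation admitting the conformal algebra of the plane is $u_t=e^{-u}(u_{11}+u_{22})$ \cite{Nar}. We have also not extended the tables of equations with smaller algebras given in \cite{BLZ}.
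\end{enumerate}

\end{document}
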